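\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bbe}{{\boldsymbol\beta}}
\newcommand{\tG}{{\widetilde\Gamma}}
\newcommand{\tla}{{\widetilde{\boldsymbol\lambda}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Super Littlewood--Richardson sums]{Horn inequalities and saturation for super Littlewood--Richardson sums}
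\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Applying super RSK correspondence along the edges of a bipartite graph gives sums of products of Littlewood--Richardson coefficients in which a partition occurs together with its conjugate. These sums include the dimensions of the spaces of semi-invariants of acyclic quivers with even and odd arrows. With odd arrows, the saturation theorems of Knutson--Tao and Derksen--Weyman fail in their usual form. We prove that such a sum is nonzero exactly when a purely even sum on a double cover is nonzero, and that saturation holds when Young diagrams are dilated in both directions. Both statements extend to the Newton polytopes of the multigraded sums. We also obtain a min-max theorem of Horn type, an eigenvalue criterion, and a deterministic polynomial-time algorithm.
\end{abstract}

\maketitle

\section{Introduction}\label{introsec}

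In 1962, Horn \cite{Ho} conjectured a recursive list of inequalities for the eigenvalues of a sum of Hermitian matrices. Work of Klyachko \cite{Kl} in 1998 and of Knutson and Tao \cite{KT} in 1999 proved the conjecture, and showed that the same inequalities decide whether a Littlewood--Richardson coefficient is nonzero. The decisive step is {\em saturation}: multiplying all parts of the three partitions by $k$ does not affect nonvanishing. In 2000, Derksen and Weyman \cite{DW} extended saturation to semi-invariants of acyclic quivers. These are counted by the sums of products of Littlewood--Richardson coefficients that appear when the RSK correspondence, in the form of the Cauchy identity, is applied to every arrow.

For superalgebras the same role is played by the super RSK correspondences of Bonetti, Senato and Venezia \cite{BSV} and of Muth \cite{Mu}. Reversing the parities of an alphabet conjugates the shape, so one now meets sums like
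\begin{align}\label{hooksum}
\sum_{\alpha,\beta}c^{\la}_{\alpha,\beta}\,c^{\mu}_{\alpha,\beta'}.
\end{align}
There is one such sum $N_\Gamma(\bla)$ for each bipartite graph $\Gamma$ with even and odd edges and each assignment $\bla$ of partitions to its vertices. They give the multiplicities in polynomial superalgebras generated by commuting and anticommuting matrices. Sums of this kind also express decomposition numbers of generalized Schur superalgebras \cite{KM}. The sum \eqref{hooksum} is twice the total multiplicity of hooks in a Kronecker product, which Blasiak \cite{Bl} studied by mixed insertion.

We determine when these multiplicities vanish, and find their extreme degrees in every grading of the edges. The obstacle is that conjugation is not linear in the parts of a partition. The nonvanishing set is neither closed under multiplying parts by $k$ nor saturated (Example \ref{bigex}). We show that the problem is nevertheless equivalent to one with no conjugation at all, in which each vertex is split into one vertex for its rows and one for its columns.

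The purely even case is well understood. There are Horn inequalities for quivers \cite{BVW}, and saturation reduces nonvanishing to linear programming \cite{MNS,VW}. If every cycle of $\Gamma$ has an even number of odd edges, one can return to this case by conjugating the partitions at some vertices. Otherwise one cannot, as happens already in \eqref{hooksum}, and we know of no earlier Horn or saturation theorem for general $\Gamma$.

Our method comes from Schofield's study of homomorphisms between two general representations of a quiver \cite{S}, and from the tangent space arguments of Belkale \cite{Be} and Purbhoo and Sottile \cite{PS}. The determinants used there treat the rows and columns of a diagram alike. We model an odd edge by joining rows to columns. Schofield's two independent representations then become a single representation of the double cover, paired with itself, and the main point is that his argument survives this dependence.

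The paper is arranged as follows. In \S\ref{prelimsec} we define $N_\Gamma(\bla)$, the {\em matchings} that index its terms and those of smaller shapes, and the double cover $(\tG,\tla)$. In \S\ref{detsec} we express the largest size of a matching as the rank of a matrix, and in \S\ref{gensec} we compute this rank. In \S\ref{hornsec} we define {\em admissible markings} of rows and columns, by a condition involving only an even graph, and prove our first result, Theorem \ref{horn}:\\

\noindent{\bf Theorem 1} (Super Horn theorem){\bf.} {\em The largest size of a matching of $\bla$ is the least cost of an admissible marking.}\\

\noindent Let $\Delta_\Gamma(\bla)$ be the Newton polytope of $N_\Gamma(\bla)$, graded by the sizes of the partitions on the edges. Let $\bla^{[k]}$ be obtained by replacing each node with a $k\times k$ square. In \S\ref{satsec} we prove the main result, Theorem \ref{sat}:\\

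\noindent{\bf Theorem 2} (Super saturation){\bf.} {\em For every $k\geq1$,
\begin{align*}
N_\Gamma(\bla)\neq0\iff N_\tG(\tla)\neq0\iff N_\Gamma(\bla^{[k]})\neq0.
\end{align*}
Moreover $\Delta_\Gamma(\bla^{[k]})=k^2\Delta_\Gamma(\bla)$, and $\Delta_\Gamma(\bla)$ is obtained from $\Delta_\tG(\tla)$ by averaging over the two sheets.}\\

\noindent We deduce that nonvanishing and extreme degrees can be found in polynomial time (Corollary \ref{algo}), that they are governed by an eigenvalue problem (Corollary \ref{eigen}), and that quivers with odd arrows satisfy a saturation theorem (Corollary \ref{quiver}). The results do not decide nonvanishing in a prescribed interior degree, and do not cover non-bipartite graphs. Example \ref{bigex} shows that passing to a cover can change the answer in both situations.

\section{Preliminaries}\label{prelimsec}

We work over $\C$. A statement holds for {\em general} $X$ if it holds on a dense Zariski open set.

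\subsection{Partitions}
A partition $\la$ has size $|\la|$, conjugate $\la'$, and diagram $[\la]=\{(a,b)\in\Z_{>0}^2\mid b\leq\la_a\}$, whose elements are {\em nodes}. For $\varepsilon\in\Z_2$ let $\la^{(\varepsilon)}$ be $\la$ if $\varepsilon=0$ and $\la'$ if $\varepsilon=1$. The {\em stretch} $k\la$ has parts $k\la_a$. The {\em dilation} $\la^{[k]}$ is obtained by repeating each part of $k\la$ exactly $k$ times.

Let $c^\mu_{\beta_1,\dots,\beta_m}$ be the coefficient of the Schur function $s_\mu$ in $s_{\beta_1}\cdots s_{\beta_m}$. We say that $\beta_1,\dots,\beta_m$ {\em fit in} $\la$ if this coefficient is nonzero for some $\mu\subseteq\la$.

Suppose that these partitions have at most $n$ rows. By the Littlewood--Richardson rule \cite[Chapter 5]{F1}, $c^\mu_{\beta_1,\dots,\beta_m}$ counts the arrays of integers $y_{l,a,b}\geq0$, with $1\leq l\leq m$ and $1\leq a,b\leq n$, such that
\begin{align}\label{LR}
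\begin{gathered}
\mu^m=\mu,\qquad \sum_a y_{l,a,b}=(\beta_l)_b,\qquad
\sum_{a'\leq a}y_{l,a',b+1}\leq\sum_{a'<a}y_{l,a',b},\\
\mu^{l-1}_{a+1}+\sum_{b'\leq b}y_{l,a+1,b'}\leq\mu^{l-1}_a+\sum_{b'<b}y_{l,a,b'},
\end{gathered}
\end{align}
where $\mu^l_a:=\sum_{l'\leq l}\sum_b y_{l',a,b}$. Here $y_{l,a,b}$ is the number of letters $b$ in row $a$ of the $l$th tableau. The system is linear and homogeneous, so stretching all the partitions preserves nonvanishing. Conjugating all of them does too, and therefore so does dilating them.

\subsection{Signed graphs}
A {\em signed graph} $\Gamma$ is a finite bipartite multigraph, with left vertices $L$ and right vertices $R$, in which each edge $e$ has a parity $\bar e\in\Z_2$. We write $\ell(e)$ and $r(e)$ for the left and right ends of $e$. The graph is {\em even} if all its edges are even.

A {\em shape} is a family of partitions $\bla=(\la_v)$ indexed by the vertices. Put $|\bla|_L=\sum_{v\in L}|\la_v|$ and $|\bla|_R=\sum_{v\in R}|\la_v|$. A {\em labelling} is a family of partitions $\bbe=(\beta_e)$ indexed by the edges, and its {\em size} is $\sum_e|\beta_e|$. The vertex $\ell(e)$ sees the partition $\beta_e$, and $r(e)$ sees $\beta_e^{(\bar e)}$. Let $\bbe(v)$ be the list of partitions seen by $v$.

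\begin{Definition}
The {\em super Littlewood--Richardson sum} of $\Gamma$ and $\bla$ is
\begin{align*}
N_\Gamma(\bla)=\sum_{\bbe}\prod_v c^{\la_v}_{\bbe(v)}.
\end{align*}
A labelling $\bbe$ is a {\em matching} of $\bla$ if $\bbe(v)$ fits in $\la_v$ for all $v$. It is a {\em perfect matching} if its term in $N_\Gamma(\bla)$ is nonzero. We write $m_\Gamma(\bla)$ for the largest size of a matching, and $\Delta_\Gamma(\bla)$ for the convex hull of the vectors $(|\beta_e|)_e$ over all perfect matchings.
\end{Definition}

Thus $N_\Gamma(\bla)\neq0$ if and only if $\Delta_\Gamma(\bla)\neq\varnothing$, if and only if $m_\Gamma(\bla)=|\bla|_L=|\bla|_R$. When every $\la_v$ is $(1)$, these are the usual matchings of a graph.

\begin{Remark}\label{biwords}
Give each vertex a finite $\Z_2$-graded alphabet $\mathscr X_v$, and let $hs_\la(\mathscr X_v)$ be the generating function for semistandard supertableaux of shape $\la$. On each edge $e$ place an ordered restricted $(\mathscr X_{\ell(e)},\mathscr X_{r(e)})$-biword in the sense of \cite{Mu}, with the parities of $\mathscr X_{r(e)}$ reversed if $e$ is odd. By super RSK correspondence, these biwords have generating function $\sum_\beta hs_\beta(\mathscr X_{\ell(e)})\,hs_{\beta^{(\bar e)}}(\mathscr X_{r(e)})$. Since $s_\la\mapsto hs_\la$ is a ring homomorphism \cite{BR}, the families of biwords on $\Gamma$ have generating function
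\begin{align*}
\sum_\bla N_\Gamma(\bla)\prod_v hs_{\la_v}(\mathscr X_v).
\end{align*}
\end{Remark}

\subsection{The double cover}
The {\em double cover} $\tG$ is the even graph with vertices $(v,\varepsilon)$ and edges $(e,\varepsilon)$, for $\varepsilon\in\Z_2$, where $(e,\varepsilon)$ has left end $(\ell(e),\varepsilon)$ and right end $(r(e),\varepsilon+\bar e)$. It has an automorphism $\tau$ which adds $1$ to $\varepsilon$. The shape $\tla$ places $\la_v^{(\varepsilon)}$ at $(v,\varepsilon)$. We use the letters $i,j$ for vertices of $\tG$ and $h$ for its edges.

A perfect matching $\bbe$ of $\bla$ lifts to the perfect matching $(e,\varepsilon)\mapsto\beta_e^{(\varepsilon)}$ of $\tla$.

\begin{Example}\label{firstex}
Let $\Theta$ have one left vertex $u$ and one right vertex $v$, joined by one even and one odd edge. Then $N_\Theta$ is the sum \eqref{hooksum}, and $\widetilde\Theta$ is a $4$-cycle. Take $\la_u=\la_v=(2,2)$. The label of the even edge must be complementary in the square to both $\beta$ and $\beta'$, where $\beta$ labels the odd edge. So the perfect matchings correspond to the self-conjugate partitions $\varnothing$, $(1)$, $(2,1)$, $(2,2)$. Labelling all four edges of $\widetilde\Theta$ by $(2)$ gives a perfect matching of $\tla$ which is not a lift.
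\end{Example}

\section{Matchings and determinants}\label{detsec}

\subsection{The matrix of a shape}\label{matsec}
For each vertex $i$ of $\tG$ let $U_i$ be a vector space with basis $u_1,\dots,u_{\alpha_i}$. We assume that $\la_v$ has at most $\alpha_{v,0}$ rows and $\alpha_{v,1}$ columns. Set
\begin{align*}
E_v=\operatorname{span}\{u_a\otimes u_b\mid(a,b)\in[\la_v]\}\subseteq H_v:=U_{v,0}\otimes U_{v,1},
\end{align*}
and put $E_L=\bigoplus_{v\in L}E_v$ and $E_R=\bigoplus_{v\in R}E_v$. Let $X=(X_h)$ consist of a bilinear form $X_h$ on $U_{\ell(h)}\times U_{r(h)}$ for each edge $h$ of $\tG$. For an edge $e$ of $\Gamma$, define a bilinear form on $H_{\ell(e)}\times H_{r(e)}$ by
\begin{align*}
K_e(x_0\otimes x_1,\,y_0\otimes y_1)=X_{e,0}(x_0,y_{\bar e})\,X_{e,1}(x_1,y_{1+\bar e}).
\end{align*}
Given scalars $z_e$, define
\begin{align}\label{Adef}
A_X(\varphi,\psi)=\sum_e z_e\,K_e(\varphi_{\ell(e)},\psi_{r(e)})\qquad(\varphi\in E_L,\ \psi\in E_R).
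\end{align}
Its matrix has a row for each node on the left and a column for each node on the right. Enlarging the spaces $U_i$ only adds variables that do not occur in it.

\subsection{Exterior powers}
For the rest of this section take all $U_i$ equal to $U=\C^n$, and put $H=U\otimes U$. The dual Cauchy formula says that
\begin{align*}
\Lambda H=\bigoplus_{\beta\subseteq(n^n)}\Lambda_\beta,\qquad\Lambda_\beta\cong S_\beta U\otimes S_{\beta'}U,
\end{align*}
a sum of pairwise non-isomorphic simple modules for $\GL(U)\times\GL(U)$. A highest weight vector of $\Lambda_\beta$ is $\omega_\beta=\bigwedge_{(a,b)\in[\beta]}u_a\otimes u_b$. It spans its weight space in $\Lambda H$, as $[\beta]$ is the only set of nodes with row sums $\beta$ and column sums $\beta'$. Exchanging the two factors of $H$ carries $\Lambda_\beta$ to $\Lambda_{\beta'}$.

\begin{Lemma}\label{comult}
Let $\delta:\Lambda H\to(\Lambda H)^{\otimes m}$ be induced by the diagonal map $H\to H^{\oplus m}$. The component of $\delta(\omega_\mu)$ in $\Lambda_{\beta_1}\otimes\cdots\otimes\Lambda_{\beta_m}$ is nonzero if and only if $c^\mu_{\beta_1,\dots,\beta_m}\neq0$.
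\end{Lemma}

\begin{proof}
Put $d_l=|\beta_l|$ and $d=|\mu|$. We may assume that $d=\sum d_l$. Identify $\Lambda^dH$ with the antisymmetric tensors in $H^{\otimes d}=U^{\otimes d}\otimes U^{\otimes d}$. The component of $\delta$ of degree $(d_1,\dots,d_m)$ is then a nonzero multiple of the inclusion $\Lambda^dH\subseteq\bigotimes_l\Lambda^{d_l}H$.

Let $M^\mu$ denote the simple $\mathfrak S_d$-module labelled by $\mu$. By Schur--Weyl duality, $\Lambda_\mu=S_\mu U\otimes S_{\mu'}U\otimes\C\iota$, where $\iota\in M^\mu\otimes M^{\mu'}\cong\operatorname{End}(M^\mu)\otimes\mathrm{sgn}$ corresponds to the identity. Let $p$ be the central idempotent of $\mathfrak S_{d_1}\times\cdots\times\mathfrak S_{d_m}$ labelled by $(\beta_1,\dots,\beta_m)$. Its action on the first copy of $U^{\otimes d}$ projects $\bigotimes_l\Lambda^{d_l}H$ onto $\bigotimes_l\Lambda_{\beta_l}$. It sends $\iota$ to the endomorphism by which $p$ acts on $M^\mu$. This is nonzero exactly when $c^\mu_{\beta_1,\dots,\beta_m}\neq0$.
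\end{proof}

\begin{Lemma}\label{det}
If $|\bla|_L=|\bla|_R$, then
\begin{align*}
\det A_X=\sum_{\bbe}D_\bbe(X)\prod_ez_e^{|\beta_e|},
\end{align*}
where $\bbe$ runs over the perfect matchings of $\bla$ and the polynomials $D_\bbe$ are linearly independent.
\end{Lemma}

\begin{proof}
The form $A_X$ is the pullback of the block diagonal form $\bigoplus_ez_eK_e$ along the maps $\varphi\mapsto(\varphi_{\ell(e)})_e$ and $\psi\mapsto(\psi_{r(e)})_e$. Hence its determinant is obtained by evaluating $\bigotimes_e\Lambda(z_eK_e)$ on
\begin{align*}
\bigotimes_{v\in L}\delta(\omega_{\la_v})\qquad\text{and}\qquad\bigotimes_{v\in R}\delta(\omega_{\la_v}),
\end{align*}
where $\delta$ at $v$ has one factor for each edge at $v$. Reordering the factors introduces signs that depend only on their degrees.

Use the basis of $U$ to regard each $X_h$ as an endomorphism. Then $K_e$ is $X_{e,0}\otimes X_{e,1}$, followed by the exchange of factors if $e$ is odd. So $\Lambda K_e$ pairs $\Lambda_\beta$ only with $\Lambda_{\beta^{(\bar e)}}$. This gives the displayed expansion as a sum over all labellings, with $D_\bbe$ a matrix coefficient of the simple module $\bigotimes_e\Lambda_{\beta_e}$ for $\prod_h\GL(U)$. The vector and covector defining it are tensor products of the components in Lemma \ref{comult}, so both are nonzero exactly when $\bbe$ is a perfect matching. A matrix coefficient of a simple module is nonzero when its vector and covector are, and nonzero matrix coefficients of distinct simple modules are linearly independent.
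\end{proof}

\begin{Theorem}\label{rank}
Let all $z_e=1$. For general $X$, the rank of $A_X$ is $m_\Gamma(\bla)$.
\end{Theorem}

\begin{proof}
A matching of size $d$ is a perfect matching of some shape $\bmu\subseteq\bla$. By Lemma \ref{det}, the $d\times d$ minor on the nodes of $\bmu$ is a nonzero polynomial.

Conversely, suppose that some $A_X$ has rank $d$. Extend all the forms \eqref{Adef} to the full spaces $H_v$, and regard $\Lambda^dA_X$ as a linear form on
\begin{align*}
M=\Lambda^d\Big(\bigoplus_{v\in L}H_v\Big)\otimes\Lambda^d\Big(\bigoplus_{v\in R}H_v\Big).
\end{align*}
This is a multiplicity-free module for $G=\prod_i\GL(U_i)$, with summands $\Lambda_\bmu=\bigotimes_v\Lambda_{\mu_v}$, where $|\bmu|_L=|\bmu|_R=d$. The common kernel $Z$ of the forms $\Lambda^dA_X$ is a submodule, because $G$ permutes them.

The subspace $M_\bla=\Lambda^dE_L\otimes\Lambda^dE_R$ is not contained in $Z$. It therefore has a nonzero projection to some $\Lambda_\bmu\not\subseteq Z$. Since $M_\bla$ is stable under the upper triangular subgroup of $G$, this projection contains the highest weight vector $\omega_\bmu=\bigotimes_v\omega_{\mu_v}$. So $M_\bla$ has a nonzero vector of the same weight, which must be a multiple of $\omega_\bmu$. Thus $\bmu\subseteq\bla$. As $\omega_\bmu\notin Z$, the minor on the nodes of $\bmu$ is nonzero, and Lemma \ref{det} gives a matching of size $d$.
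\end{proof}

\begin{Remark}
Lemma \ref{comult} is the Grassmannian case of Kostant's description of Schubert classes by invariant forms \cite{Ko}. For a single Littlewood--Richardson coefficient, Lemma \ref{det} is the tangent space criterion of \cite{Be,PS}. For even graphs it is a form of the determinantal description of semi-invariants in \cite{DW}.
\end{Remark}

\section{Behavior of general forms}\label{gensec}

To keep track of degrees, we now work over the ring $\mathcal O=\C[t]/(t^q)$, for some $q\geq1$. Let each $U_i$ be a free $\mathcal O$-module of rank $\alpha_i$, and read \S\ref{matsec} over $\mathcal O$. Fix integers $c_e\geq0$ and take $z_e=t^{c_e}$. Put $c_h=c_e$ when $h=(e,\varepsilon)$. The families $X$ form a complex vector space $\mathcal X$.

Dimensions and ranks are always taken over $\C$. Let $a_X$ be the complex bilinear form given by the coefficient of $t^{q-1}$ in $A_X$. Its left and right kernels are those of $A_X$. The setting of Theorem \ref{rank} is the case where $q=1$ and all $c_e=0$.

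\subsection{Isotropic families}
A family $W=(W_i)$ of submodules $W_i\subseteq U_i$ is {\em isotropic} for $X$ if
\begin{align*}
t^{c_h}X_h(W_{\ell(h)},W_{r(h)})=0\qquad\text{for every edge $h$ of $\tG$.}
\end{align*}
For a vertex $v$ of $\Gamma$, consider the submodules $S_{v,0}=W_{v,0}\otimes U_{v,1}$ and $S_{v,1}=U_{v,0}\otimes W_{v,1}$ of $H_v$. Define
\begin{align*}
T=\bigoplus_{v\in L}E_v\cap(S_{v,0}+S_{v,1})\subseteq E_L,\qquad
P=\bigoplus_{v\in R}E_v\cap S_{v,0}\cap S_{v,1}\subseteq E_R,
\end{align*}
and set $\kappa(W)=\codim T+\codim P$.

\begin{Lemma}\label{weak}
If $W$ is isotropic for $X$, then $a_X(T,P)=0$, and so $\rk a_X\leq\kappa(W)$.
\end{Lemma}

\begin{proof}
Isotropy on the edge $(e,\varepsilon)$ shows that $t^{c_e}K_e$ vanishes on $S_{\ell(e),\varepsilon}\times S_{r(e),\varepsilon+\bar e}$. Apply this for both values of $\varepsilon$.
\end{proof}

\subsection{The family of a general kernel vector}
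The next theorem is the key step in both main results. Its proof adapts Schofield's device of taking the image of a general homomorphism \cite{S}.

\begin{Theorem}\label{strong}
A general $X\in\mathcal X$ has an isotropic family $W$ with $\rk a_X=\kappa(W)$.
\end{Theorem}

\begin{proof}
Over the open subset of $\mathcal X$ where $\rk a_X$ is largest, the left kernels of the forms $a_X$ make up a vector bundle $\mathcal K$. Its total space is smooth and irreducible. Let $\mathcal K^\circ$ be the dense open set of points $(X,\varphi)$ at which each matrix $t^s\varphi_v$, for $v\in L$ and $0\leq s<q$, has the largest rank that it attains on $\mathcal K$. On $\mathcal K^\circ$ the Smith normal form of each $\varphi_v$ is constant. The projection $\mathcal K^\circ\to\mathcal X$ is a submersion, so its image is dense and open. Fix $(X,\varphi)\in\mathcal K^\circ$.

For $\theta\in H_v$, let $\operatorname{supp}_\varepsilon\theta\subseteq U_{v,\varepsilon}$ be the submodule of all contractions of $\theta$ with $\mathcal O$-linear forms on the other factor. For $v\in L$ put $W_{v,\varepsilon}=\operatorname{supp}_\varepsilon\varphi_v$. For each right vertex $j$ of $\tG$ put
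\begin{align*}
W_j=\{y\in U_j\mid t^{c_h}X_h(W_{\ell(h)},y)=0\text{ whenever }r(h)=j\}.
\end{align*}
Then $W$ is isotropic. For $\dot X\in\mathcal X$, write $\dot a$ for the derivative of $a_X$ in the direction $\dot X$. Let $D\subseteq E_R^*$ be the space of all the linear forms $\dot a(\varphi,\cdot)$. We make two claims.

\smallskip
(a) {\em The annihilator of $D$ in $E_R$ is $P$.} The space $\mathcal X$ is spanned by the directions $\dot X$ which are supported on one edge $\tau h$ and equal there to a product $f\otimes g$ of $\mathcal O$-linear forms. Write $h=(e,\varepsilon)$. For this direction, $\dot a(\varphi,\psi)$ is the coefficient of $t^{q-1}$ in $t^{c_e}X_h(x,y)$, where $x$ is the contraction of $\varphi_{\ell(e)}$ with $f$ and $y$ is the contraction of $\psi_{r(e)}$ with $g$. As $f$ and $g$ vary, $x$ runs over $W_{\ell(h)}$ and $y$ runs over $\operatorname{supp}_{\varepsilon+\bar e}\psi_{r(e)}$. These are $\mathcal O$-modules, so all such coefficients vanish if and only if
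\begin{align*}
t^{c_h}X_h\big(W_{\ell(h)},\operatorname{supp}_{\varepsilon+\bar e}\psi_{r(e)}\big)=0.
\end{align*}
Hence $D$ annihilates $\psi$ if and only if $\operatorname{supp}_\varepsilon\psi_v\subseteq W_{v,\varepsilon}$ for all $v\in R$ and $\varepsilon\in\Z_2$. This says that $\psi\in P$.

\smallskip
(b) {\em If $(\dot X,\chi)$ is tangent to $\mathcal K^\circ$ at $(X,\varphi)$, then $\dot a(\varphi,\cdot)+a_X(\chi,\cdot)=0$ and $\chi\in T$.} The first statement is the derivative of the equation defining $\mathcal K$. For the second, the matrix $\varphi_v$ stays in one orbit of $\GL(U_{v,0})\times\GL(U_{v,1})$ along $\mathcal K^\circ$. So $\chi_v=(\xi\otimes1+1\otimes\eta)\varphi_v$ for some endomorphisms $\xi,\eta$, and this lies in $S_{v,1}+S_{v,0}$.

\smallskip
Let $K_L$ and $K_R$ be the left and right kernels of $a_X$. For $\chi\in K_L$ the vector $(0,\chi)$ is tangent to $\mathcal K^\circ$, so $K_L\subseteq T$ by (b). Every $\dot X$ lifts to a tangent vector, so (b) also gives $D\subseteq a_X(T,\cdot)$. In particular $D$ annihilates $K_R$, and $K_R\subseteq P$ by (a).

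Suppose that $\chi\in E_L$ and $a_X(\chi,P)=0$. By (a), $a_X(\chi,\cdot)$ lies in $D$, and so equals $a_X(\chi',\cdot)$ for some $\chi'\in T$. Then $\chi-\chi'\in K_L$, whence $\chi\in T$. Together with Lemma \ref{weak}, this shows that $a_X$ induces a perfect pairing of $E_L/T$ with $P/K_R$. Therefore
\begin{align*}
\codim T=\dim P-\dim K_R=\rk a_X-\codim P.\qedhere
\end{align*}
\end{proof}

\section{Super Horn theorem}\label{hornsec}

In this section $q=1$, all $c_e=0$, and all $U_i=\C^n$, where every $\la_v$ is contained in $(n^n)$.

\subsection{Markings}
A {\em marking} is a family $I=(I_i)$ of subsets of $\{1,\dots,n\}$, indexed by the vertices of $\tG$. We call $I_{v,0}$ the marked rows and $I_{v,1}$ the marked columns of $\la_v$. Set
\begin{align*}
\cost(I)={}&\sum_{v\in L}\#\{(a,b)\in[\la_v]\mid a\notin I_{v,0}\text{ and }b\notin I_{v,1}\}\\
&+\sum_{v\in R}\#\{(a,b)\in[\la_v]\mid a\notin I_{v,0}\text{ or }b\notin I_{v,1}\}.
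\end{align*}
To a set $J=\{j_1<\dots<j_r\}$ we attach the partition $p(J)=(j_r-r,\dots,j_1-1)$. To an edge $h$ of $\tG$ we attach the rectangle $\rho_h$ with $|I_{\ell(h)}|$ rows and $|I_{r(h)}|$ columns. For $\gamma\subseteq\rho_h$, let $\gamma^\dagger$ be the conjugate of the rotated complement of $\gamma$ in $\rho_h$.

\begin{Definition}
The marking $I$ is {\em admissible} if there are partitions $\gamma_h\subseteq\rho_h$ such that
\begin{enumerate}
\item for each left vertex $i$ of $\tG$, the $\gamma_h$ with $\ell(h)=i$ fit in $p(I_i)$;
\item for each right vertex $j$ of $\tG$, the $\gamma_h^\dagger$ with $r(h)=j$ fit in $p(I_j)$.
\end{enumerate}
\end{Definition}

Admissibility does not involve $\bla$. As in Horn's conjecture, it is a problem of the same kind as the original one. Subdivide each edge $h$ of $\tG$ by a vertex of shape $\rho_h$, and give the old left and right vertices the shapes $p(I_i)$ and $p(I_j)'$. Then $I$ is admissible exactly when this even graph has a matching of size $\sum_h|\rho_h|$.

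\subsection{Schubert positions}
Let $F_a$ be the span of $u_1,\dots,u_a$. The {\em position} of a subspace $V\subseteq\C^n$ is $\{a\mid V\cap F_a\neq V\cap F_{a-1}\}$. The Schubert variety $\Omega_J$ consists of the subspaces of dimension $|J|$ whose position is entrywise at most $J$, both sets being listed in increasing order. The next lemma is Crawley-Boevey's Chern class criterion \cite{CB}, with Schubert conditions added.

\begin{Lemma}\label{chern}
If $I$ is admissible, then every $X$ has an isotropic family in $Y=\prod_i\Omega_{I_i}$. If $I$ is not admissible, then a general $X$ has none.
\end{Lemma}

\begin{proof}
Let $\mathcal W_i$ be the tautological bundles on the irreducible projective variety $Y$. Each $X$ gives a section of $\mathcal E=\bigoplus_h\mathcal W_{\ell(h)}^*\otimes\mathcal W_{r(h)}^*$ whose zeros are the isotropic families, and these sections generate $\mathcal E$. By \cite[I.4, Example 5]{Ma},
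\begin{align*}
c_{\mathrm{top}}(\mathcal E)=\prod_h\sum_{\gamma\subseteq\rho_h}s_\gamma(\mathcal W^*_{\ell(h)})\,s_{\gamma^\dagger}(\mathcal W^*_{r(h)}).
\end{align*}
In a Grassmannian we have $s_\mu(\mathcal W^*)\cap[\Omega_J]=\sum_{J'}c^{p(J)}_{\mu,p(J')}[\Omega_{J'}]$, and this is nonzero exactly when $\mu\subseteq p(J)$ \cite[\S9.4]{F1}. All coefficients are nonnegative. Hence the class $c_{\mathrm{top}}(\mathcal E)\cap[Y]$ is nonzero in the product of Grassmannians if and only if $I$ is admissible.

If this class is nonzero, every section has a zero. For the converse, note that the set of $X$ having a zero is closed, and suppose that it is all of $\mathcal X$. The pairs consisting of an $X$ and one of its zeros form a vector bundle over $Y$ of rank $\dim\mathcal X-\rk\mathcal E$. So the zero set of a general $X$ is nonempty of pure codimension $\rk\mathcal E$. The class is then represented by a nonzero effective cycle \cite[Proposition 14.1]{F2}, and is nonzero by projectivity.
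\end{proof}

\begin{Theorem}[Super Horn theorem]\label{horn}
For every signed graph $\Gamma$ and shape $\bla$,
\begin{align*}
m_\Gamma(\bla)=\min\{\cost(I)\mid I\text{ is admissible}\}.
\end{align*}
In particular, $N_\Gamma(\bla)\neq0$ if and only if $|\bla|_L=|\bla|_R$ and, for all admissible $I$,
\begin{align*}
\sum_{v\in R}\#\big([\la_v]\cap(I_{v,0}\times I_{v,1})\big)\leq\sum_{v\in L}\#\big([\la_v]\cap(I_{v,0}^c\times I_{v,1}^c)\big).
\end{align*}
\end{Theorem}

\begin{proof}
Let $W$ be a family of subspaces with positions $J=(J_i)$. Upper triangular matrices preserve the spaces $E_v$, and can move each $W_i$ to the span of the $u_a$ with $a\in J_i$. Thus $\kappa(W)=\cost(J)$. If each $J_i$ is entrywise at most $I_i$, then each $J_i^c$ is entrywise at least $I_i^c$. Diagrams are order ideals, so in that case $\cost(J)\leq\cost(I)$.

If $I$ is admissible, Lemmas \ref{chern} and \ref{weak} now give $\rk a_X\leq\cost(I)$ for every $X$. On the other hand, take a general $X$ and the family $W$ of Theorem \ref{strong}, with positions $J$. There are finitely many markings, so $J$ is admissible by Lemma \ref{chern}, and $\rk a_X=\cost(J)$. Theorem \ref{rank} completes the proof of the formula. The inequalities restate the condition $\cost(I)\geq|\bla|_R$.
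\end{proof}

\begin{Remark}
If $n=1$ and every $\la_v=(1)$, a marking is admissible when no edge of $\tG$ has both ends marked, and Theorem \ref{horn} is K\H{o}nig's theorem. If $\Gamma$ is even, one may mark no columns on the left and all columns on the right. The inequalities then become linear inequalities in the parts, of the kind found in \cite{Kl,BVW}.
\end{Remark}

\begin{Example}
Take the graph $\Theta$ of Example \ref{firstex}, with $\la_u=(2,2)$ and $\la_v=(4)$. Let
\begin{align*}
I_{u,0}=I_{u,1}=\{2\},\qquad I_{v,0}=\{1\},\qquad I_{v,1}=\{3,4\}.
\end{align*}
The partitions attached to these sets are $(1)$, $\varnothing$ and $(2,2)$. Take $\gamma=(1)$, $\gamma^\dagger=\varnothing$ on both edges at $(v,0)$, and $\gamma=\varnothing$, $\gamma^\dagger=(1,1)$ on both edges at $(v,1)$. This shows that $I$ is admissible. Its cost is $1+2=3$. Labelling the even edge by $(2)$ and the odd edge by $(1)$ gives a matching of size $3$.
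\end{Example}

\section{Saturation}\label{satsec}

We return to arbitrary $q$ and weights $c_e\geq0$. Define
\begin{align*}
o_\Gamma(\bla)=\min\Big\{\sum_ec_e|\beta_e|\ \Big|\ \bbe\text{ is a perfect matching of }\bla\Big\},
\end{align*}
with $\min\varnothing=\infty$. When $|\bla|_L=|\bla|_R=d$, let $\nu_\Gamma(\bla)=qd-\max_X\rk a_X$ be the corank of a general form.

\begin{Lemma}\label{order}
If $|\bla|_L=|\bla|_R$, then $\min(q,\nu_\Gamma(\bla))=\min(q,o_\Gamma(\bla))$.
\end{Lemma}

\begin{proof}
Lift $X$ to $\C[[t]]$, and let $t^{d_1},t^{d_2},\dots$ be the diagonal entries in the Smith normal form of $A_X$, allowing $d_s=\infty$. The corank of $a_X$ is $\sum_s\min(q,d_s)$, and $\det A_X$ has order $\sum_sd_s$. These two numbers agree after taking the minimum with $q$. By Lemma \ref{det}, the order of the determinant is always at least $o_\Gamma(\bla)$, with equality for a general $X$ with constant entries. Now minimize over $X$.
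\end{proof}

\subsection{Rectangular shapes}
Suppose in this subsection that each $\la_v$ is the full rectangle with $\alpha_{v,0}$ rows and $\alpha_{v,1}$ columns, so that $E_v=H_v$. The group $G=\prod_i\GL(U_i)$ can move any family of submodules to the form
\begin{align}\label{standard}
W_i=\bigoplus_at^{w_i(a)}\mathcal Ou_a,\qquad0\leq w_i(1)\leq\dots\leq w_i(\alpha_i)\leq q.
\end{align}
We call $w$ the {\em type} of the family. The number $\kappa(W)$ depends only on the type:
\begin{align}\label{kappa}
\kappa(w)=\sum_{v\in L}\sum_{a,b}\min\big(w_{v,0}(a),w_{v,1}(b)\big)+\sum_{v\in R}\sum_{a,b}\max\big(w_{v,0}(a),w_{v,1}(b)\big).
\end{align}
The set of $X$ having an isotropic family of type $w$ is constructible. We call $w$ {\em general} if this set is dense. This condition can be checked separately on each connected component of $\tG$. There are finitely many types, so Lemma \ref{weak} and Theorem \ref{strong} give
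\begin{align}\label{minmax}
\max_X\rk a_X=\min\{\kappa(w)\mid w\text{ is general}\}.
\end{align}

\begin{Lemma}\label{multiple}
Let $w$ be a general type and let $C$ be a union of components of $\tG$. At each vertex $i$ of $C$, replace $\alpha_i$ by $k\alpha_i$ and repeat every entry of $w_i$ exactly $k$ times. The resulting type is general.
\end{Lemma}

\begin{proof}
We may ignore the components outside $C$. Fix $W$ as in \eqref{standard}, and let $\mathcal X_W\subseteq\mathcal X$ be the linear space of those $X$ for which $W$ is isotropic. The type is general when the action map $G\times\mathcal X_W\to\mathcal X$ is dominant. By generic smoothness and equivariance, this holds if and only if, for some $X\in\mathcal X_W$, the map
\begin{align*}
\bigoplus_i\operatorname{End}(U_i)\longrightarrow\mathcal X/\mathcal X_W,\qquad
\xi\longmapsto\big(X_h(\xi_{\ell(h)}\,\cdot,\cdot)+X_h(\cdot,\xi_{r(h)}\,\cdot)\big)_h
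\end{align*}
is surjective. Choose such an $X$, and consider the corresponding map for $X^{\oplus k}$ and $W^{\oplus k}$. The $(s,s')$ block of its value involves only the $(s',s)$ blocks of $\xi$ at left vertices and the $(s,s')$ blocks at right vertices. It is thus a direct sum of $k^2$ copies of the displayed map, and is surjective.
\end{proof}

\begin{Lemma}\label{corank}
Let $\bla$ be rectangular, with $|\bla|_L=|\bla|_R$. Then
\begin{enumerate}
\item $\nu_\tG(\tla)\geq2\nu_\Gamma(\bla)$;
\item $\nu_\Gamma(\bla^{[k]})\geq k^2\nu_\Gamma(\bla)$;
\item $\nu_\Gamma(k\bla)\geq k\nu_\Gamma(\bla)$ if $\Gamma$ is even.
\end{enumerate}
\end{Lemma}

\begin{proof}
The numbers of nodes are multiplied by $2$, $k^2$ and $k$ respectively. Let $w$ attain the minimum in \eqref{minmax}. In each case it suffices to find a general type for the new problem at which $\kappa$ is multiplied by the same factor.

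(1) As $\tG$ is even, its own double cover is the disjoint union of two copies of $\tG$. The rectangle of $\tla$ at $i$ has $\alpha_i$ rows and $\alpha_{\tau i}$ columns. Use $w$ on the first copy and $i\mapsto w_{\tau i}$ on the second. Both are general, since $\tau$ is an automorphism of $\tG$ preserving the weights. In \eqref{kappa}, each of $(v,0)$ and $(v,1)$ contributes the term that $v$ contributed before.

(2) Apply Lemma \ref{multiple} with $C=\tG$. Every summand of \eqref{kappa} is repeated $k^2$ times.

(3) The vertices $(v,1)$ form a union of components of $\tG$. Apply Lemma \ref{multiple} to it. Every summand of \eqref{kappa} is repeated $k$ times.
\end{proof}

\subsection{Arbitrary shapes}
For a vector $x$ indexed by the edges of $\tG$, put $\pi(x)_e=\frac12(x_{e,0}+x_{e,1})$.

\begin{Theorem}[Super saturation]\label{sat}
For every signed graph $\Gamma$, shape $\bla$ and $k\geq1$,
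\begin{enumerate}
\item $\Delta_\Gamma(\bla)=\pi\big(\Delta_\tG(\tla)\big)$;
\item $\Delta_\Gamma(\bla^{[k]})=k^2\Delta_\Gamma(\bla)$;
\item $\Delta_\Gamma(k\bla)=k\Delta_\Gamma(\bla)$ if $\Gamma$ is even.
\end{enumerate}
In particular, $N_\Gamma(\bla)$, $N_\tG(\tla)$ and $N_\Gamma(\bla^{[k]})$ are all zero or all nonzero.
\end{Theorem}

\begin{proof}
All these sets are empty unless $|\bla|_L=|\bla|_R$, so assume this equality. The two sets in each assertion lie in a common hyperplane on which the sum of the coordinates is constant. They are therefore determined by the minima of linear forms with nonnegative integer coefficients $c_e$. So we must prove that
\begin{align}\label{orders}
o_\tG(\tla)=2o_\Gamma(\bla),\qquad o_\Gamma(\bla^{[k]})=k^2o_\Gamma(\bla),\qquad o_\Gamma(k\bla)=ko_\Gamma(\bla),
\end{align}
the last for even $\Gamma$, with the value $\infty$ allowed.

We first reduce to rectangles. Suppose that $\la_v$ is not a rectangle. Let $\rho$ be the smallest rectangle containing it, and let $\mu$ be its rotated complement in $\rho$. The coefficient $c^\rho_{\mu,\gamma}$ is $1$ for $\gamma=\la_v$ and $0$ otherwise, so $c^{\la_v}_{\bbe(v)}=c^\rho_{\mu,\bbe(v)}$. Replace $\la_v$ by $\rho$, and attach to $v$ a new leaf of shape $\mu$ by an even edge of weight $0$. This does not change $o_\Gamma(\bla)$, and it preserves the equality $|\bla|_L=|\bla|_R$. The operation is compatible with the double cover, with dilation and with stretching. As $\mu$ has fewer rows than $\la_v$, finitely many repetitions make the shape rectangular.

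Lifting, dilating or stretching a perfect matching shows that each left side in \eqref{orders} is at most the right side. For the reverse inequality in the first case, Lemmas \ref{order} and \ref{corank} give
\begin{align*}
o_\tG(\tla)\geq\min\big(q,\nu_\tG(\tla)\big)\geq\min\big(q,2\nu_\Gamma(\bla)\big)\geq\min\big(q,2o_\Gamma(\bla)\big)
\end{align*}
for every $q$. Let $q\to\infty$. The other two cases follow in the same way, with $k^2$ or $k$ in place of $2$.
\end{proof}

\subsection{Consequences}
Fix $n$ such that every $\la_v$ is contained in $(n^n)$. Introduce a vector $\beta_h\in\mathbb R^n$ for each edge of $\tG$. At each vertex $i$ of $\tG$ introduce a nonnegative real array $y$, and impose \eqref{LR} for the incident vectors $\beta_h$, with $\mu$ equal to the partition of $\tla$ at $i$. This defines a rational polytope $\mathcal P$.

\begin{Corollary}\label{algo}
The set $\Delta_\Gamma(\bla)$ is the image of $\mathcal P$ under the linear map with coordinates $\frac12(|\beta_{e,0}|+|\beta_{e,1}|)$. Hence the following can be done deterministically, in time polynomial in the size of $\Gamma$ and the number of nodes of $\bla$:
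\begin{enumerate}
\item decide whether $N_\Gamma(\bla)\neq0$;
\item find the least and greatest values of $\sum_ec_e|\beta_e|$ over perfect matchings, for integers $c_e$ of polynomial bit length;
\item compute $m_\Gamma(\bla)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Every perfect matching of $\tla$ extends to a point of $\mathcal P$. Conversely, some multiple of a vertex of $\mathcal P$, say by $k$, is integral and gives a perfect matching of $k\tla$. By Theorem \ref{sat}(3) for the even graph $\tG$, the vector $(|\beta_h|)_h$ of this vertex lies in $\Delta_\tG(\tla)$. So $\mathcal P$ projects onto $\Delta_\tG(\tla)$, and Theorem \ref{sat}(1) gives the first assertion. Linear programming now gives (1) and (2).

For (3), let $d\leq\min(|\bla|_L,|\bla|_R)$. Add a right vertex of one-row shape $(|\bla|_L-d)$ and a left vertex of one-row shape $(|\bla|_R-d)$. Join each old vertex $v$ to the new vertex on the other side by $|\la_v|$ even edges. A perfect matching of the new shape restricts to a matching of $\bla$ of size $d$. Conversely, such a matching extends to a perfect one, using the labels $(1)$ and $\varnothing$ on the new edges. Apply (1) for each $d$.
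\end{proof}

\begin{Corollary}\label{eigen}
We have $N_\Gamma(\bla)\neq0$ if and only if there are complex $n\times n$ matrices $Z_h$, indexed by the edges of $\tG$, such that
\begin{align*}
\sum_{\ell(h)=(v,\varepsilon)}Z_hZ_h^*\quad(v\in L)\qquad\text{and}\qquad\sum_{r(h)=(v,\varepsilon)}Z_h^*Z_h\quad(v\in R)
\end{align*}
have spectrum $\la_v^{(\varepsilon)}$ for all $v$ and $\varepsilon$.
\end{Corollary}

\begin{proof}
By \cite{Kl,KT} (see also \cite{F3}), real vectors $\beta_1,\dots,\beta_m,\mu$ extend to a nonnegative real solution of \eqref{LR} exactly when they are the decreasing spectra of $m$ positive semidefinite matrices and of their sum. Two positive semidefinite matrices can be written as $ZZ^*$ and $Z^*Z$ exactly when their spectra agree. So the matrices $Z_h$ exist if and only if $\mathcal P\neq\varnothing$.
\end{proof}

Now let $Q$ be a finite quiver in which each arrow $e:x\to y$ has a parity. For a dimension vector $\alpha$, put $V_x=\C^{\alpha_x}$ and consider the polynomial superalgebra
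\begin{align*}
\bigotimes_{e:x\to y\text{ even}}\operatorname{Sym}(V_x\otimes V_y^*)\ \otimes\bigotimes_{e:x\to y\text{ odd}}\Lambda(V_x\otimes V_y^*).
\end{align*}
For integers $\sigma=(\sigma_x)$, let $\mathrm{SI}(Q,\alpha)_\sigma$ be the subspace on which $\prod_x\GL(V_x)$ acts by $\prod_x\det^{\sigma_x}$.

\begin{Corollary}\label{quiver}
For every $k\geq1$, we have $\mathrm{SI}(Q,\alpha)_\sigma\neq0$ if and only if $\mathrm{SI}(Q,k\alpha)_{k\sigma}\neq0$. For acyclic $Q$, and $\alpha,\sigma$ given in unary, nonvanishing can be decided in polynomial time.
\end{Corollary}

\begin{proof}
By the Cauchy formulas, the factor for $e:x\to y$ is $\bigoplus_\beta S_\beta V_x\otimes S_{\beta^{(\bar e)}}V_y^*$. So $\mathrm{SI}(Q,\alpha)_\sigma\neq0$ exactly when the arrows can be labelled so that the following holds at each $x$. The product of the $s_{\beta_e}$ over outgoing arrows has a constituent $\delta_x$, the product of the $s_{\beta_e^{(\bar e)}}$ over incoming arrows has a constituent $\gamma_x$, both have at most $\alpha_x$ rows, and $\delta_x=\gamma_x+(\sigma_x^{\alpha_x})$.

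Form $\Gamma$ with a left vertex $x^+$ and a right vertex $x^-$ for each $x$, joined by an even edge. For each arrow $x\to y$, add an edge of the same parity from $x^+$ to $y^-$. For $M\geq\max|\sigma_x|$, let $\bla_M$ place the rectangle $((M+\sigma_x)^{\alpha_x})$ at $x^+$ and $(M^{\alpha_x})$ at $x^-$. The relation between $\delta_x$ and $\gamma_x$ says that they have the same complement in these rectangles, and this complement labels the edge $x^+x^-$. Thus $N_\Gamma(\bla_M)\neq0$ if and only if a labelling as above exists with $(\gamma_x)_1\leq M$ for all $x$. In particular, $\mathrm{SI}(Q,\alpha)_\sigma\neq0$ if and only if $N_\Gamma(\bla_M)\neq0$ for all large $M$. The dilation $\bla_M^{[k]}$ is the shape attached to $(k\alpha,k\sigma,kM)$, so Theorem \ref{sat} gives the first assertion.

The sizes $|\beta_e|$ form a flow on $Q$ with net outflow $\alpha_x\sigma_x$ at $x$. If $Q$ is acyclic, it follows that $|\gamma_x|\leq\sum_y\alpha_y|\sigma_y|$. So $M$ can be taken of polynomial size, and Corollary \ref{algo} applies.
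\end{proof}

\begin{Example}\label{bigex}
We close by comparing Theorem \ref{sat} with three statements that one might expect, all of which are false.

{\em Stretching.} Let $\Gamma$ be a single odd edge, with $(1,1)$ at both ends. Then $N_\Gamma(k\bla)\neq0$ exactly when $(k,k)$ is self-conjugate, that is, when $k=2$. So the semigroup property and the usual saturation property both fail. In terms of quivers, one odd arrow with $\alpha=(2,2)$ has a semi-invariant of weight $(2,-2)$ and none of weight $(1,-1)$. Unlike in \cite{DW}, the dimension vector in Corollary \ref{quiver} has to be scaled along with the weight.

{\em Prescribed degrees.} Take $\Theta$ with $\la_u=\la_v=(2,2)$. By Example \ref{firstex}, the label of the odd edge can have size $0$, $1$, $3$ or $4$, but not $2$. The double cover has a perfect matching with all labels of size $2$. The dilation $\bla^{[2]}$ has one whose odd label $(3,3,2)$ has size $2^2\cdot2$. So Theorem \ref{sat} holds for convex hulls but not for individual degrees. For two parallel edges, the individual graded terms determine the hook and two-row Kronecker coefficients studied in \cite{Bl,LP}.

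{\em Odd cycles.} The definition of $N_\Gamma$ makes sense for any graph, with the ends of an odd edge seeing conjugate partitions. Take a triangle of odd edges with $(k^k)$ at each vertex. Going around the triangle shows that each label of a perfect matching equals the conjugate of its own complement. This is impossible, because the node $(1,k)$ would lie in the label exactly when it does not. So the sum vanishes for every $k$, although for $k=1$ the double cover is a hexagon with two perfect matchings.
\end{Example}

\end{document}
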